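\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbf Z}
\newcommand{\RP}{\mathbf RP}
\DeclareMathOperator{\aut}{aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Double loops on three-dimensional Moore spaces]
{Product Decompositions of the Double Loop Spaces of Three-Dimensional Moore Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deloop Wu's product decomposition of $\Omega^3_0\Sigma\RP^2$. More generally,
we show that at the prime $2$ the space $\Omega(S^3\cov3)$ is a factor of
$\Omega^2(P^3(2^r)\cov3)$ if and only if $r\ne2$, and that the corresponding
statement with one loop fewer is false for every $r$. The main step is to prove
that the fourth power map of $\Omega(S^3\cov3)$ is null homotopic.
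\end{abstract}
\maketitle

\section{Introduction}

All spaces in this paper are localized at $2$. Write $X\cov n$ for the
$n$-connected cover of $X$, write $P^n(q)=S^{n-1}\cup_qe^n$, and put
$\RP^4_2=\RP^4/\RP^1$. For $P^3(2)=\Sigma\RP^2$, Wu \cite{W1} proved that
\begin{equation}\label{wu}
\Omega^3_0P^3(2)\simeq\Omega^2(S^3\cov3)\times\Omega^3_0(P^6(2)\vee\Sigma\RP^4_2).
\end{equation}
Since $\Omega^3_0X\simeq\Omega^3(X\cov3)$, this follows by looping our first result.

\begin{theorem}\label{deloop}
There is a $2$-local product decomposition
$$
\Omega^2\bigl(P^3(2)\cov3\bigr)\simeq
\Omega\bigl(S^3\cov3\bigr)\times\Omega^2\bigl((P^6(2)\vee\Sigma\RP^4_2)\cov3\bigr).
$$
\end{theorem}

The second result determines for which Moore spaces $P^3(2^r)$ the same factor
splits off, and shows that no further loop can be removed.

\begin{theorem}\label{allr}
Let $r\ge1$.
\begin{enumerate}
\item[(a)] $\Omega(S^3\cov3)$ is a retract, or equivalently a direct factor, of
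$\Omega^2(P^3(2^r)\cov3)$ if and only if $r\ne2$.
\item[(b)] $S^3\cov3$ is not a retract of $\Omega(P^3(2^r)\cov3)$.
\end{enumerate}
\end{theorem}

In particular, for every $r\ge3$ the space $\Omega^2(S^3\cov3)$ is a factor of
$\Omega^3_0P^3(2^r)$, and $\pi_{n-1}(S^3)$ is a summand of $\pi_n(P^3(2^r))$ for
$n\ge5$. For $r\geq 3$ we describe the other factor only as a homotopy fibre. We do
not decide whether the exception $r=2$ disappears after further looping.

Both splittings depend on the following exponent theorem. It is sharp because
$\pi_6(S^3)=\Z/4$.

\begin{theorem}\label{power}
The fourth power map of $\Omega(S^3\cov3)$ is $2$-locally null homotopic.
\end{theorem}

James \cite{J2} showed that $4$ annihilates $\pi_*(S^3\cov3)$. Cohen showed that
the fourth power map is null on the double loop space $\Omega^2(S^3\cov3)$; see
\cite{C1,C2} and \cite[Lemma 2.1]{W1}. For H-space exponents at odd primes see
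\cite{NS}. Cohen's argument uses the second loop to make the James--Hopf invariant
additive. We instead correct this invariant by cup product terms, in the spirit of
the Cartan formula of \cite{BS}. Theorem \ref{deloop} then follows by Wu's method,
using his identification of the fibre of $P^3(2)\to BSO(3)$.

For $r\ge3$ the map to $BSO(3)$ is replaced by a map built with Gray's relative
James construction \cite{G}. It is modelled on the maps from looped Moore spaces to
Anick's spaces; compare \cite{GT,Th}. The map in the opposite direction is a
construction of Cohen, Moore and Neisendorfer \cite{CMN}. The case $r=2$ uses two
homotopy groups computed in \cite{ZJ,ZP}.

\section{Proofs of Theorems \ref{deloop}, \ref{allr}(b) and \ref{power}}

Homology has coefficients in $\Z/2$ unless others are shown. A self-map of a sphere
of degree $k$ is written $[k]$. For any Moore space, $i$ is the inclusion of the
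bottom cell and $p$ is the pinch map onto the top cell.

We use the following facts from \cite{To}. The groups $\pi_4(S^3),\dots,\pi_8(S^3)$
are cyclic of orders $2,2,4,2,2$, with generators $\eta_3$, $\eta_3^2$, $\nu'$,
$\nu'\eta_6$, $\nu'\eta_6^2$. The group $\pi_7(S^4)$ is generated by $\nu_4$ and
$\Sigma\nu'$, the group $\pi_8(S^5)=\Z/8$ is generated by $\nu_5$, and
$\pi_9(S^5)=\Z/2$. Moreover
$$
2\nu'=\eta_3^3,\quad H(\nu')=\eta_5,\quad \Sigma^2\nu'=2\nu_5,\quad
\eta_3\nu_4=\nu'\eta_6,\quad \eta_3\Sigma\nu'=0 .
$$

Let $JA\simeq\Omega\Sigma A$ be the James construction \cite{J1}. Formulas
involving words are to be read before localization. An element of
$\pi_{n+1}(S^{m+1})$ is also regarded as a map $S^n\to JS^m$. Let
$H^{(k)}:JA\to J(A^{\wedge k})$ be the James--Hopf maps and put $H=H^{(2)}$, so that
$H(a_1\cdots a_n)=\prod_{k<l}a_k\wedge a_l$ in lexicographic order.

Put $T=\Omega(S^3\cov3)$, let $j:T\to JS^2$ be the $2$-connected cover, and put
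$h=H\circ j$. The EHP fibration $S^2\to JS^2\to JS^4$ gives a fibre sequence
\begin{equation}\label{ehp}
S^3\xrightarrow{\ \eta_3\ }T\xrightarrow{\ h\ }JS^4 .
\end{equation}
Since $S^3$ is a group, $[A,JS^2]$ is abelian for every $A$, and $J[k]$ induces
multiplication by $k$ on it.

Define a natural pairing $JA\wedge JB\to J(A\wedge B)$ by
$$
(a_1\cdots a_m)\wedge(b_1\cdots b_n)=\prod_{l=1}^n\prod_{k=1}^m(a_k\wedge b_l).
$$
It is multiplicative in the second variable. If $\alpha:S^n\to JS^m$, then the map
$S^n\wedge S^d\to JS^{m+d}$ sending $y\wedge b$ to $\alpha(y)\wedge b$ represents
$\pm\Sigma^d\alpha$. Our corrected Hopf invariant is the map
$\Psi:JS^2\times JS^2\to JS^4$ given by
$$
\Psi(y,x)=H(y)\cdot(y\wedge x)^{-1}\cdot(\Omega\eta_5^2)\bigl(y\wedge H(x)\bigr).
$$
Here the inverse is a pointed homotopy inverse, and $\Omega\eta_5^2:JS^6\to JS^4$ is
the multiplicative extension of $\eta_5^2$. Note that $\Psi(y,*)=H(y)$ and
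$\Psi(*,x)=*$.

By the James splitting, the map $\bigvee_n\Sigma(S^2)^n\to\Sigma JS^2$ has a right
homotopy inverse. So two maps from $JS^2$ to a loop space are homotopic if they are
homotopic on each $(S^2)^n$. The same holds for maps out of
$D=S^3\wedge(JS^2)_+$, with $D_n=S^3\wedge(S^2)^n_+$ in place of $(S^2)^n$.

\begin{lemma}\label{double}
The map $JS^2\to JS^4$ given by $x\mapsto\Psi(J[2]x,x)$ is null. Also
$\Omega(J[4]\circ H):\Omega JS^2\to\Omega JS^4$ is null.
\end{lemma}

\begin{proof}
By naturality, the maps $x\mapsto H(J[2]x)$ and $x\mapsto J[2]x\wedge x$ are
homotopic to $J[4]H(x)$ and $J[2](x\wedge x)$. Let $g_{kl}\in[(S^2)^n,JS^4]$ be the
class of $x_k\wedge x_l$. On $(S^2)^n$ the two maps are $\prod_{k<l}g_{kl}^4$ and
$\prod_l\prod_kg_{kl}^2$. We have $g_{kk}=1$ and $g_{kl}=g_{lk}$. The squares
$g_{kl}^2$ commute with one another, because their commutators factor through four
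times a Samelson product in $\pi_8(JS^4)=\Z/2$. Hence the two maps are homotopic,
and the first two factors of $\Psi(J[2]x,x)$ cancel. The third factor is null
because $\eta_5^2\circ[2]=0$.

We have also shown that $J[4]\circ H$ factors through the reduced diagonal of
$JS^2$. The loop of a reduced diagonal is null.
\end{proof}

Let $f:S^3\wedge JS^2\to S^5$ be the double suspension of the evaluation map
$\Sigma JS^2\to S^3$. Define
$$
z:D\longrightarrow JS^2,\qquad z(s,x)=\eta_3(s)\cdot\nu'(f(s,x)).
$$

\begin{lemma}\label{twist}
The map $D\to JS^4$ given by $(s,x)\mapsto\Psi(z(s,x),x)$ is null.
\end{lemma}

\begin{proof}
We work on $D_n$, where $x=x_1\cdots x_n$. Maps out of $D_n$ are added using the
coordinate $s\in S^3$. This addition is commutative, and it agrees with the pointwise
product when the target is a James construction. It does not involve the coordinate
$x$. Therefore the three operations
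$$
y\mapsto H(y),\qquad y\mapsto y\wedge x,\qquad y\mapsto y\wedge H(x)
$$
are homomorphisms on $[D_n,JS^2]$.

Write $s_k$, $s_{kl}$, $s_{klm}$ for the maps from $D_n$ to $S^5$, $S^7$, $S^9$
given by $s\wedge x_k$, $s\wedge x_k\wedge x_l$ and
$s\wedge x_k\wedge x_l\wedge x_m$. Their homotopy classes are symmetric in the
indices and vanish when an index is repeated. On $D_n$ we have $f=\sum_ks_k$, so
$z=\eta_3s+\sum_k\nu's_k$. Consequently
\begin{align*}
H(z)&=\sum_k\eta_5s_k,\\
z\wedge x&=\sum_l\eta_5s_l\pm\sum_{k,l}(\Sigma^2\nu')s_{kl}
=\sum_l\eta_5s_l+\sum_{k<l}\eta_5^3s_{kl},\\
z\wedge H(x)&=\sum_{l<m}\eta_7s_{lm}\pm\sum_k\sum_{l<m}(\Sigma^4\nu')s_{klm}.
\end{align*}
Since $\eta_5^2\circ\Sigma^4\nu'=\eta_5^2\circ2\nu_7=0$, the map $\Omega\eta_5^2$
takes the last expression to $\sum_{l<m}\eta_5^3s_{lm}$. So the three terms of
$\Psi(z,x)$ add up to zero.
\end{proof}

\begin{lemma}\label{gamma}
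There is a map $\gamma:T\to S^3$ such that $2j=z\circ(\gamma,j)$ in $[T,JS^2]$.
\end{lemma}

\begin{proof}
As $D$ is $2$-connected, $z$ lifts to $\tilde z:D\to T$. Consider
$$
S^3\times JS^2\xrightarrow{\ \Phi\ }T\times JS^2
\xrightarrow{\ \Psi\circ(j\times1)\ }JS^4,
\qquad\Phi(s,x)=(\tilde z(s,x),x).
$$
By Lemma \ref{twist}, $\Phi$ lifts to the homotopy fibre $L$ of the second map.
This lift is a map of fibrations over $JS^2$. The fibre of $L\to JS^2$ is the
homotopy fibre of $h$, which is $S^3$. The induced map of fibres $S^3\to S^3$ has
odd degree, since its composite into $T$ is $\eta_3$. Thus $S^3\times JS^2\to L$ is
an equivalence, and the displayed sequence is a fibre sequence.

By Lemma \ref{double}, the map $(2,j):T\to T\times JS^2$ becomes null in $JS^4$. It
is therefore homotopic to $\Phi\circ(\gamma,j')$ for some $\gamma$ and $j'$. The
second coordinate gives $j'\simeq j$, and the first gives the assertion.
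\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
By Lemma \ref{gamma}, $2j=\eta_3\gamma+\nu'f(\gamma,j)$. Double this equation. Since
$2\eta_3=0$ and $[2]\circ f\simeq f\circ(1\wedge J[2])$, we obtain
$$
4j=\nu'\circ[2]\circ f(\gamma,j)=\nu'f(\gamma,2j)=\nu'f\bigl(\gamma,z(\gamma,j)\bigr).
$$
The map $(s,x)\mapsto f(s,z(s,x))$ factors through
$$
\Delta\wedge1:S^3\wedge(JS^2)_+\longrightarrow S^3\wedge S^3\wedge(JS^2)_+ ,
$$
which is null. Hence $4j=0$. The fourth power map of $T$ therefore lifts to the
fibre $K(\Z_{(2)},1)$ of $j$, and so it is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deloop}]
Let $Y$ be the homotopy fibre of the inclusion $P^3(2)\to BSO(3)$. This is the space
called $X_2\cov2$ in \cite[\S2]{W1}, where it is proved that
$Y\simeq P^6(2)\vee\Sigma\RP^4_2$ and $\pi_3(Y)=\Z_{(2)}$. There is a fibre sequence
$S^3\to Y\to P^3(2)\cov2$. As $\pi_3(P^3(2))=\Z/4$, the first map is four times a
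generator of $\pi_3(Y)$. It is injective on $\pi_3$, so
$$
S^3\cov3\longrightarrow Y\cov3\longrightarrow P^3(2)\cov3
$$
is again a fibre sequence. Its first map factors through the cover of
$[4]:S^3\to S^3$. By Theorem \ref{power}, the looped map $T\to\Omega(Y\cov3)$ is
null. The homotopy fibre of this map is $\Omega^2(P^3(2)\cov3)$, which is thus
equivalent to $T\times\Omega^2(Y\cov3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allr}\,{\rm(b)}]
Put $P=P^3(2^r)$. The fibre inclusion $\mathbf CP^\infty\to S^3\cov3$ is nonzero on
$H^4$. So the composite
$$
B\Z/2\to B\Z/2^{r+2}\to\mathbf CP^\infty\to S^3\cov3
$$
is essential. It suffices to show that every map $S^3\cov3\to\Omega(P\cov3)$ makes it
null. By Miller's theorem \cite{Mi}, the space of pointed maps from the classifying
space of a finite group to a finite complex is weakly contractible. Hence every map
from $B\Z/2^{r+2}$ to $\Omega P$, or to its universal cover $\Omega(P\cov2)$, is null.
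As $\pi_3(P)=\Z/2^{r+1}$, the fibre of $\Omega(P\cov3)\to\Omega(P\cov2)$ is
$B\Z/2^{r+1}$. Thus every map $B\Z/2^{r+2}\to\Omega(P\cov3)$ factors through
$B\Z/2^{r+1}$, and is null on $B\Z/2$.
\end{proof}

\section{Proof of Theorem \ref{allr}(a) for $r\ne2$}

If $T$ is a retract of a connected H-space, then that H-space is the product of $T$
and the homotopy fibre of the retraction. So it is enough to study retractions. The
case $r=1$ is Theorem \ref{deloop}.

\begin{lemma}\label{atomic}
The reduced $\Z_{(2)}$-homology of $T$ is $\Z_{(2)}/2k$ in degree $4k-1$, for
$k\ge1$, and is zero otherwise. A self-map of $T$ which is nonzero on $\pi_3$ is an
equivalence.
\end{lemma}

\begin{proof}
The first statement follows from the Gysin sequence of $S^1\to T\to JS^2$. It shows
that a self-map which is bijective on $H^{4k-1}(T)$ is bijective on $H^{4k}(T)$. By
the Gysin sequence of \eqref{ehp}, the cup product
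$H^3(T)\otimes H^{4k}(T)\to H^{4k+3}(T)$ is bijective. The second statement follows
by induction on $k$.
\end{proof}

Let $V\to S^4$ be the restriction of the spherical fibration \eqref{ehp} to
$S^4\subset JS^4$. It is classified \cite{St} by an element of $\pi_3(\aut S^3)$,
where $\aut$ denotes the monoid of self-equivalences.

\begin{lemma}\label{half}
The class of $V$ in $\pi_3(\aut S^3)$ is divisible by $2$.
\end{lemma}

\begin{proof}
Given an $S^2$-fibration over a $3$-connected base, the $2$-connected cover of the
total space is an $S^3$-fibration over the same base. This construction commutes with
pullback, so it defines a homomorphism
$$
\pi_3(\aut S^2)\longrightarrow\pi_3(\aut S^3)\cong\pi_3(S^3)\oplus\pi_6(S^3)
=\Z_{(2)}\oplus\Z/4 .
$$
The class of $V$ is the image of the class $\xi$ of the EHP fibration over $S^4$.
Evaluation gives an exact sequence
$$
\Z/2=\pi_5(S^2)\longrightarrow\pi_3(\aut S^2)\longrightarrow\pi_3(S^2),
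$$
and the second map is onto because of the action of $SO(3)$. It sends $\xi$ to
$\pm[\iota_2,\iota_2]=\pm2\eta_2$. Hence $\xi=2\xi'+\xi''$ with $2\xi''=0$. Every
element of order two in $\Z_{(2)}\oplus\Z/4$ is divisible by $2$.
\end{proof}

Let $\widehat J$ be the homotopy pushout of $JS^4\leftarrow S^4\xrightarrow{[2]}S^4$.
By Lemma \ref{half}, the fibration \eqref{ehp} extends over $\widehat J$.

\begin{lemma}\label{gray}
The following composite is null:
$$
JP^4(4)\xrightarrow{\ Jp\ }JS^4\xrightarrow{\ J[2]\ }JS^4\longrightarrow\widehat J .
$$
\end{lemma}

\begin{proof}
Take $[4]=[2]\circ[2]$. For $n=2,4$ let
$$
F(n)=(S^4\times JS^4)\big/\bigl((*,aw)\sim([n]a,w)\bigr),
\qquad a\in S^4,\ w\in JS^4,
$$
and define $\partial_n:JS^4\to F(n)$ by $\partial_n(w)=(*,w)$. The space $F(n)$ has
one cell in each dimension $4k$, and $JS^4$ acts on it on the right. By Gray's theorem
\cite{G}, it is the homotopy fibre of $p:P^5(n)\to S^5$, with connecting map
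$\partial_n$; see \cite[\S3]{ZJ} for this form of the model. In particular
$\partial_4\circ Jp$ is null. It suffices to factor
$JS^4\xrightarrow{J[2]}JS^4\to\widehat J$ through $\partial_4$.

Define $s:F(2)\to JS^4$ and $t:F(2)\to F(4)$ by
$$
s(b,w)=b\cdot J[2](w),\qquad t(b,w)=([2]b,w).
$$
Then $s\partial_2=J[2]$ and $t\partial_2=\partial_4$. Let $K$ be the $8$-skeleton of
$F(2)$. The map $s$ sends $K$ to the $8$-skeleton $J_2S^4$ of $JS^4$, with degree $1$
on the $4$-cell and degree $2$ on the $8$-cell.

We claim that there is a map $g:J_2S^4\to F(4)$, of degree $1$ on the $8$-cell, with
$gs|_K\simeq t|_K$ relative to $S^4$. Let $\iota'$ and $\iota''$ be the two inclusions
of $S^4$ in $S^4\vee S^4$. Attach $S^4\times S^4$ to $S^4\vee S^4$ along
$1\vee[2]$ to form
$$
U=(S^4\vee S^4)\cup_{2[\iota',\iota'']}e^8,
$$
and let $m:S^4\times S^4\to U$ be the canonical map. Let $c:U\to S^4\times S^4$ be
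the extension of the inclusion of the wedge with $cm=1\times[2]$. Since
$[2\iota',\iota'']=0$ in $U$, the map $[2]\vee1$ extends to
$m':S^4\times S^4\to U$. Altering $m'$ on the top cell by elements of
$\pi_8(S^4)\oplus\pi_8(S^4)$, we may assume that $cm'\simeq[2]\times1$ relative to the
wedge. In particular $m'$ has degree $1$ on the top cell.

The maps $m'(1\times[2])$ and $m([2]\times1)$ agree on the wedge. Their difference
element in $\pi_8(U)$ has zero integral Hurewicz image, so it comes from
$\pi_8(S^4\vee S^4)$. It is killed by $c$, so it is a multiple of
$[\iota',\iota'']\eta_7$. The quotient map from $S^4\times S^4$ onto the $8$-skeleton
of $F(4)$ factors through $m$, by a map $U\to F(4)$ which is $(1,[2])$ on the wedge.
This map sends $[\iota',\iota'']\eta_7$ to $[\iota_4,2\iota_4]\eta_7=0$. Its composite
with $m'$ is $[2]$ on both axes, and so factors through a map $g:J_2S^4\to F(4)$.
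This proves the claim.

Now let $F'$ be the homotopy pushout of
$$
F(2)\xleftarrow{\ \text{action}\ }K\times JS^4\xrightarrow{\ s\times1\ }J_2S^4\times JS^4 .
$$
The maps $(y,w)\mapsto y\cdot J[2](w)$ and $(y,w)\mapsto g(y)\cdot w$ on
$J_2S^4\times JS^4$, together with the homotopy of the claim, extend $s$ and $t$ to
maps $s':F'\to JS^4$ and $t':F'\to F(4)$. The integral homology of the pair
$(F',F(2))$ is $\Z/2$ in each degree $4k\ge8$, and is zero otherwise. In these degrees
$t_*$ is multiplication by $2$, while $t'_*$ is onto because $g$ has degree $1$ on the
$8$-cell. So $t'$ is an integral homology isomorphism in all degrees except $4$, and
it is $[2]$ on the bottom sphere.

It follows that $t'$ identifies $F(4)$ with the homotopy pushout of
$F'\leftarrow S^4\xrightarrow{[2]}S^4$. As $s'$ is the identity on $S^4$, it induces
a map $F(4)\to\widehat J$. The composite of this map with $\partial_4=t'\partial_2$ is
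$s'\partial_2=J[2]$ followed by the inclusion.
\end{proof}

From now on let $q=2^r\ge4$, $X=P^2(q)$ and $P=\Sigma X=P^3(q)$. Then
$H_*(\Omega P)=H_*(JX)$ is the tensor algebra on primitive classes $u$ and $v$ of
degrees $1$ and $2$.

\begin{corollary}\label{a}
There is a map $a:\Omega P\to T$ such that
$h\circ a\simeq J[q/2]\circ H\circ\Omega p$ and $a_*[u,v]\ne0$.
\end{corollary}

\begin{proof}
By Lemmas \ref{half} and \ref{gray}, the pullback of \eqref{ehp} along
$J[2]\circ Jp$ is trivial. So there is a map $\ell:JP^4(4)\to T$ with
$h\ell\simeq J[2]\circ Jp$. This map is nonzero on $\pi_3$. Otherwise its restriction
to $P^4(4)$ would factor through an element of the finite group $\pi_4(T)$, and would
become null in $JS^4$; but $[2]\circ p$ is nonzero in $H^4(P^4(4);\Z_{(2)})=\Z/4$.

Let $d:P^4(q)\to P^4(4)$ have degree $1$ on the bottom cell and degree $q/4$ on the
top cell. Let $a$ be the composite
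$$
JX\xrightarrow{H}J(X\wedge X)\xrightarrow{J(1\wedge p)}JP^4(q)
\xrightarrow{Jd}JP^4(4)\xrightarrow{\ \ell\ }T .
$$
The formula for $ha$ follows from the naturality of $H$. Finally, $H$ sends $[u,v]$
to $u\otimes v+v\otimes u$, which $1\wedge p$ sends to the bottom class of $P^4(q)$.
\end{proof}

Let $E:X\to\Omega P$ be the suspension. The Samelson product
$\langle Ei,E\rangle:P^3(q)\to\Omega P$ restricts to $\pm2i\eta_2$ on $S^2$. Since
$P^3(2q)$ is the homotopy pushout of $P^3(q)\leftarrow S^2\xrightarrow{[2]}S^2$, the
Samelson product extends to a map
$$
\kappa:P^3(2q)\longrightarrow\Omega P
$$
which is $\pm i\eta_2$ on the bottom cell. The two homology generators go to $u^2$
and $[u,v]$.

Let $\pi:S^3\{2q\}\to S^3$ be the homotopy fibre of $[2q]$. The cofibration
$S^3\to S^3\to P^4(2q)$ gives a map $S^3\{2q\}\to\Omega P^4(2q)$ which respects the
actions of $\Omega S^3$. It is bijective on $\pi_2$, and hence on $H_2$ and $H_3$.
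Composing with the multiplicative extension of $\kappa$, we get
$$
\mu:S^3\{2q\}\longrightarrow\Omega P .
$$
The integral homology of $S^3\{2q\}$ is $\Z/2q$ in each positive even degree and zero
in odd degrees. The mod $2$ generators in degrees $2,3,4,5$ are sent by $\mu$ to
\begin{equation}\label{mu}
u^2,\qquad[u,v],\qquad u^4,\qquad[u,v]u^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{allr}\,{\rm(a)} for $r\ge3$]
Since $4$ divides $q/2$, Lemma \ref{double} and Corollary \ref{a} show that
$\Omega(ha)$ is null. By \eqref{ehp}, the restriction of $\Omega a$ to
$\Omega^2(P\cov3)$ factors through $\Omega S^3\to\Omega T$. The space
$\Omega^2(P\cov3)$ is simply connected with finite $\pi_2$, so the map to
$\Omega S^3$ lifts to a map
$$
\rho:\Omega^2(P\cov3)\longrightarrow T .
$$

By Theorem \ref{power}, the adjoint $\Sigma T\to S^3$ of $j$ lifts to a map
$\epsilon:\Sigma T\to S^3\{2q\}$. As $\Sigma T$ is $3$-connected, $\mu\epsilon$ lifts
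to $\Omega(P\cov3)$. Let $\sigma:T\to\Omega^2(P\cov3)$ be the adjoint of this lift, and
let $e\in\pi_4(S^3\{2q\})$ be the restriction of $\epsilon$ to the bottom cell. Then
$2e=0$ and $\pi e=\eta_3$.

By Corollary \ref{a} and \eqref{mu}, the maps $a\mu$ and $\eta_3\pi$ from $S^3\{2q\}$
to $T$ agree on $H^3$. Their difference lifts to $T\cov3$, so its value on $e$ is
obtained by evaluating a class of $H^4(S^3\{2q\})$ on $e$. The integral Hurewicz image
of $e$ has order at most two in $\Z/2q$, and so vanishes mod $2$. Hence
$a\mu e=\eta_3^2\ne0$ in $\pi_4(T)$. It follows that $\rho\sigma$ is nonzero on
$\pi_3$. By Lemma \ref{atomic} it is an equivalence.
\end{proof}

\section{Proof of Theorem \ref{allr}(a) for $r=2$}

In this section $q=4$, $P=P^3(4)$ and $G=\pi_7(P)$. We first construct the element
$\beta\in G$ which obstructs a retraction.

The fibration $\pi_V:V\to S^4$ has Euler number $2$, up to a unit. So
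$V\simeq P^4(2)\cup_\lambda e^7$, and $\pi_V$ restricts to $p$ on $P^4(2)$. In
particular $p\lambda=0$. The mapping cone of $\pi_V$ is the Thom space
$S^4\cup_\theta e^8$. The class $\theta$ depends additively on the class of the
fibration, and its Hopf invariant is the Euler number. By Lemma \ref{half},
$\theta=2\theta'$, where $\theta'\in\pi_7(S^4)$ has odd Hopf invariant. The zero
section has degree $2$, so
\begin{equation}\label{sigmaV}
\Sigma V\simeq S^4\cup_2e^5\cup_\theta e^8,\qquad\Sigma\lambda=\pm2i\theta' .
\end{equation}

Recall that $\pi_4(P^3(2))=\Z/4$ is generated by a lift of $\eta_3$ whose double is
$i\eta_2\eta_3$; see \cite{W2}. Apply the map $P^3(2)\to P$ of degree $2$ on the bottom
cell and degree $1$ on the top cell. This gives an element $\tilde\eta\in\pi_4(P)$ of
order two with $p\tilde\eta=\eta_3$. Extend it to $b:P^5(2)\to P\cov3$, with adjoint
$b':P^4(2)\to\Omega(P\cov3)$. Let $\tilde p:\Omega(P\cov3)\to T$ be induced by $p$.
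After altering $b$ by $\tilde\eta\eta_4$ on the top cell if necessary, $\tilde pb'$ is
the restriction of the canonical map $V\to T$. Put
$$
\beta=\tilde\eta\circ\theta'=b\circ i\circ\theta'\in G .
$$
Then $p\beta=\eta_3\theta'=\nu'\eta_6$ generates $\pi_7(S^3)$, and $b'\lambda$ is
adjoint to $\pm2\beta$.

\begin{lemma}\label{notfour}
The element $2\beta$ does not lie in $4G$.
\end{lemma}

\begin{proof}
We first show that $J[2]\circ\pi_V:V\to JS^4$ does not lift through $h$. By
\eqref{sigmaV}, the composite
$$
\Sigma V\longrightarrow S^5\vee S^8\xrightarrow{(2,\Sigma\theta)}S^5
$$
is null, where the components of the first map are, up to sign, $\Sigma\pi_V$ and the
pinch map. So $J[2]\circ\pi_V$ is the pinch map $V\to S^7$ followed by an element
$\zeta=\pm2\Sigma\theta'$ of order $4$ in $\pi_7(JS^4)$. A lift would give a map of
pairs $y:(V,P^4(2))\to(T,S^3)$ covering $\zeta$. The boundary of $\zeta$ in
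$\pi_6(S^3)$ would then be $\pm y\lambda$. This is zero, since every map
$P^4(2)\to S^3$ factors through $p$. So $\zeta$ would come from $\pi_7(T)=\Z/2$, which
is impossible.

Let $T'\to T$ be the pullback of the fibration $h$ along $J[2]\circ h$. By Corollary
\ref{a}, $\tilde p$ lifts to a map $\phi:\Omega(P\cov3)\to T'$. We obtain a
homomorphism $\phi_*:G\to\pi_6(T')$ and an exact sequence
$$
\Z/4=\pi_6(S^3)\longrightarrow\pi_6(T')\longrightarrow\pi_6(T)=\Z/2 ,
$$
in which $\phi_*\beta$ maps to the generator. Also $\pi_7(T')\to\pi_7(T)$ is onto, as
$(\phi_*\beta)\eta_6$ maps to $\nu'\eta_6^2$.

Suppose that $2\phi_*\beta=0$. Then $\phi b'$ extends over $V$. After a change on the
top cell, the extension is a lift of the canonical map $V\to T$. This gives a lift of
$J[2]\circ\pi_V$ through $h$, a contradiction. So $2\phi_*\beta\ne0$. By the exact
sequence, either $4\pi_6(T')=0$, or $\pi_6(T')$ is cyclic of order $8$ and generated by
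$\phi_*\beta$. In both cases $2\phi_*\beta\notin4\pi_6(T')$.
\end{proof}

\begin{lemma}\label{even}
Every map $\varphi:\Omega^2P^5(2)\to T$ sends
$i\theta'\in\pi_5(\Omega^2P^5(2))$ to an even element of $\pi_5(T)=\Z/4$.
\end{lemma}

\begin{proof}
By \cite[III.3]{CLM}, the homology of $\Omega^2P^5(2)$ in degrees $2,3,4,5$ has bases
$\{x\}$, $\{y\}$, $\{x^2\}$, $\{xy,Q^3x\}$, where $Sq^1_*y=x$. In these degrees it
injects into $H_*(\Omega^\infty\Sigma^\infty P^3(2))$. The Cartan formula and the
Nishida relations give
$$
Sq^1_*(y^2)=0,\qquad Sq^2_*(y^2)=x^2,\qquad Sq^2_*(Q^4y)=Q^3x .
$$
The Hurewicz image of $i\theta'$ is $Q^3x$, because $\theta'$ has odd Hopf invariant
and $H_5(\Omega^2S^4)$ is spanned by $Q^3x$.

We have $T=\Omega^2((BS^3)\cov4)$. The double loop of the composite of $p$ with the
generator $S^5\to(BS^3)\cov4$ is nonzero on $H^3$ and kills $i\theta'$. Subtracting it
from $\varphi$ if necessary, we may assume that $\varphi$ lifts to $T\cov3$.

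Let $c\in H^4(\Omega^2P^5(2))$ be the pullback of the fundamental class of $T\cov3$.
Since $\eta_3^3=2\nu'$, the first $k$-invariant of $T\cov3$ is $Sq^2$ followed by the
coefficient inclusion $\Z/2\to\Z/4$. Hence $Sq^2c$ lies in the image of $Sq^1$, and
$c(x^2)=(Sq^2c)(y^2)=0$. So $c=0$ and $\varphi$ lifts to $T\cov4$.

Let $c'\in H^5(\Omega^2P^5(2))$ be the pullback of the mod $2$ fundamental class of
$T\cov4$. Since $\nu'\eta_6$ generates $\pi_6(T)=\Z/2$, we have $Sq^2c'=0$. Therefore
$c'(Q^3x)=(Sq^2c')(Q^4y)=0$, which is what we had to show.
\end{proof}

Let $G_0\subset G=\pi_6(\Omega P)$ consist of the elements killed both by $p_*$ and by
the Hurewicz map to $H_6(\Omega P;\Z/4)$.

\begin{lemma}\label{structure}
There are an element $\delta_0\in G$ and a subgroup $N\subset G$ such that
$$
2N=0,\qquad N\cap2G=0,\qquad G_0\subset\Z\delta_0+N+4G .
$$
\end{lemma}

\begin{proof}
We use the groups
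$$
\pi_6(P^3(4))\cong(\Z/2)^2\oplus(\Z/4)^3,\qquad
\pi_7(P^4(4))\cong(\Z/2)^2\oplus\Z/4,
$$
computed in \cite[Theorem 1.2]{ZJ} and in \cite{ZP} respectively. The second is also
listed in \cite[Theorem 1.2]{Zh}.

Let $F$ be the homotopy fibre of $p:P\to S^3$. Since $\pi_2(F)=\Z_{(2)}$, we have
$\Omega F\simeq S^1\times R$ with $R$ simply connected. With coefficients in $\Z/2$ or
$\Z/4$, the map $\Omega p$ is onto in homology, so the Serre spectral sequence of
$\Omega F\to\Omega P\to\Omega S^3$ collapses. With either coefficients the homology of
$R$ therefore injects into that of $\Omega P$. The mod $2$ Poincar\'e series of $R$ is
$$
\frac{1-t^2}{(1+t)(1-t-t^2)}=1+t^2+t^3+2t^4+3t^5+\cdots .
$$

The identity of $P^4(4)$ has order $4$, so $\Sigma X\wedge X\simeq P^4(4)\vee P^5(4)$.
Let $\omega_1:P^5(4)\to\Omega P$ be the restriction of
$\langle\langle Ei,E\rangle,E\rangle$, and let
$\omega_2=\langle\omega_1,Ei\rangle:P^6(4)\to\Omega P$. Together they give a map
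$\omega$ on $W=P^5(4)\vee P^6(4)$. The two generators of $P^5(4)$ and the bottom
generator of $P^6(4)$ go to
\begin{equation}\label{omega}
[u^2,v],\qquad[[u,v],v],\qquad[[u^2,v],u].
\end{equation}

Samelson products involving $Ei$ become null in $\Omega S^3$. So does $\kappa$.
Indeed, $\Omega p\circ\kappa$ is null on the bottom cell, so it is a multiple of
$\eta_3p$; and it is null on $P^3(4)$, where $\eta_3p$ is essential. Thus
$\mu\cdot\omega$ lifts to a map
$$
M=S^3\{8\}\times W\longrightarrow R .
$$
The classes \eqref{mu} and \eqref{omega} are linearly independent, so this map is a
mod $2$ homology isomorphism through degree $5$. Hence $\pi_5(M)\to\pi_5(R)$ is onto
and $\pi_6(R,M)\cong H_6(R,M;\Z_{(2)})$.

The groups $\pi_5(S^3\{8\})$ and $\pi_5(W)$ both have order $8$, while
$$
|\pi_5(R)|\ge|\pi_6(P)|/|\pi_6(S^3)|=2^6 .
$$
So $\pi_5(M)\to\pi_5(R)$ is bijective, and $\pi_6(R)\to\pi_6(R,M)$ is onto. An element
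of $G_0$ lifts to an element of $\pi_6(R)$ with zero Hurewicz image mod $4$. The image
of this lift in $\pi_6(R,M)$ is divisible by $4$. It follows that $G_0$ lies in the
sum of $4G$ and the image of $\pi_6(M)$.

The group $\pi_6(S^3\{8\})$ is generated by a lift of $\nu'$ and the image of
$\pi_6(\Omega S^3)$. Let $\delta_0$ be the image under $\mu$ of this lift. The image in
$G$ of $\pi_6(\Omega S^3)$ is generated by $n_0=i\eta_2\nu'\eta_6$. Let $N$ be
generated by $n_0$ and $\omega_*\pi_6(W)$. Since
$\pi_6(W)=(\Z/2)^2\oplus\Z/2$, we have $2N=0$. It remains to show that $N\cap2G=0$.

The wedge decomposition of $\Sigma X\wedge X$ gives maps
$\Sigma X^{\wedge2}\to P^4(4)$, $\Sigma^2X^{\wedge2}\to P^5(4)$ and
$\Sigma^2X^{\wedge3}\to P^6(4)$ of degree one on the bottom cell. Use them to define
\begin{align*}
\chi_2&:JX\xrightarrow{H}\Omega\Sigma X^{\wedge2}\longrightarrow\Omega P^4(4),\\
\chi_k&:JX\xrightarrow{H^{(k)}}J(X^{\wedge k})\xrightarrow{J(1\wedge p)}
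J(\Sigma^2X^{\wedge(k-1)})\longrightarrow JP^{k+2}(4)\qquad(k=3,4).
\end{align*}
The map $\chi_3$ is nonzero on $[u^2,v]$, and $\chi_4$ is nonzero on $[[u^2,v],u]$.
The $7$-skeleton of $JP^5(4)\times JP^6(4)$ is $W$, so $(\chi_3,\chi_4)\circ\omega$ is
an integral homology isomorphism through degree $7$. It is thus bijective on $\pi_6$.
The maps $\chi_3$ and $\chi_4$ are constant on $JS^1$, so they kill $n_0$. As
$2\pi_6(W)=0$, every element of $N\cap2G$ is therefore a multiple of $n_0$.

Finally, $\chi_2$ sends $n_0$ to $i\nu'\eta_6\in\pi_7(P^4(4))$. By \cite{G}, the fibre
of $p:P^4(4)\to S^4$ has $8$-skeleton $S^3\vee S^6$. This gives an exact sequence
$$
(\Z/2)^2=\pi_7(S^3\vee S^6)\longrightarrow\pi_7(P^4(4))\longrightarrow
\operatorname{Tors}\pi_7(S^4)=\Z/4 .
$$
The middle group has order $16$ and exponent $4$, so the sequence is short exact and
splits. Hence $i\nu'\eta_6$ is not divisible by $2$, and $n_0\notin2G$.
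\end{proof}

\begin{proof}[Proof of Theorem \ref{allr}\,{\rm(a)} for $r=2$]
Suppose that $\sigma:T\to\Omega^2(P\cov3)$ has a left homotopy inverse $\rho$. Consider
$\rho_*:G\to\pi_5(T)=\Z/4$, and put $\delta=\sigma_*\nu'$. Then $\rho_*\delta$ is odd.
By Lemma \ref{even} applied to $\rho\circ\Omega^2b$, the element $\rho_*\beta$ is even.

Both $\delta$ and $\beta$ have zero Hurewicz image in $H_6(\Omega P;\Z/4)$. For
$\delta$ this holds because it factors through $\Sigma T$ and $H_5(T;\Z/4)=0$. The
Hurewicz image of $\beta$ is a multiple of the square of that of $\tilde\eta$. The
latter is killed by $2$ and lies in the free $\Z/4$-module $H_3(\Omega P;\Z/4)$. So it
is divisible by $2$, and its square is zero.

Since $p\beta$ generates $\pi_7(S^3)=\Z/2$, the group $G_0$ contains $2\beta$ and one
of $\delta$ and $\delta+\beta$. Thus $\rho_*$ takes an odd value on $G_0$. It takes
even values on $N$, so $\rho_*\delta_0$ is odd by Lemma \ref{structure}. Write
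$$
2\beta\equiv k\delta_0+n\pmod{4G},\qquad k\in\Z,\ n\in N .
$$
Applying $\rho_*$ gives $k\rho_*\delta_0+\rho_*n=0$, so $k$ is even. Then
$n\in N\cap2G=0$, and the same equation shows that $4$ divides $k$. Hence
$2\beta\in4G$, contrary to Lemma \ref{notfour}.
\end{proof}

\begin{thebibliography}{CMN}
\bibitem[BS]{BS} J. M. Boardman and B. Steer, {\em On Hopf invariants},
Comment. Math. Helv. 42 (1967), 180--221.
\bibitem[C1]{C1} F. R. Cohen, {\em Two-primary analogues of Selick's theorem and the
Kahn--Priddy theorem for the $3$-sphere}, Topology 23 (1984), 401--421.
\bibitem[C2]{C2} F. R. Cohen, {\em A course in some aspects of classical homotopy
theory}, Lecture Notes in Math. 1286, Springer, 1--92.
\bibitem[CLM]{CLM} F. R. Cohen, T. J. Lada and J. P. May, {\em The homology of iterated
loop spaces}, Lecture Notes in Math. 533, Springer, 1976.
\bibitem[CMN]{CMN} F. R. Cohen, J. C. Moore and J. A. Neisendorfer, {\em Torsion in
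homotopy groups}, Ann. of Math. 109 (1979), 121--168.
\bibitem[G]{G} B. Gray, {\em On the homotopy groups of mapping cones},
Proc. London Math. Soc. 26 (1973), 497--520.
\bibitem[GT]{GT} B. Gray and S. Theriault, {\em An elementary construction of Anick's
fibration}, Geom. Topol. 14 (2010), 243--275.
\bibitem[J1]{J1} I. M. James, {\em Reduced product spaces},
Ann. of Math. 62 (1955), 170--197.
\bibitem[J2]{J2} I. M. James, {\em On the suspension sequence},
Ann. of Math. 65 (1957), 74--107.
\bibitem[Mi]{Mi} H. Miller, {\em The Sullivan conjecture on maps from classifying
spaces}, Ann. of Math. 120 (1984), 39--87.
\bibitem[NS]{NS} J. A. Neisendorfer and P. S. Selick, {\em Some examples of spaces with
or without exponents}, Current trends in algebraic topology, Part 1,
CMS Conf. Proc. 2 (1982), 343--357.
\bibitem[St]{St} J. Stasheff, {\em A classification theorem for fibre spaces},
Topology 2 (1963), 239--246.
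\bibitem[Th]{Th} S. Theriault, {\em $2$-primary Anick fibrations}, arXiv:0804.2359.
\bibitem[To]{To} H. Toda, {\em Composition methods in homotopy groups of spheres},
Ann. of Math. Studies 49, Princeton, 1962.
\bibitem[W1]{W1} J. Wu, {\em A product decomposition of $\Omega^3_0\Sigma\RP^2$},
arXiv:math/9510210.
\bibitem[W2]{W2} J. Wu, {\em Homotopy theory of the suspensions of the projective
plane}, Mem. Amer. Math. Soc. 162 (2003), no. 769.
\bibitem[Zh]{Zh} Z. Zhu, {\em The unstable homotopy groups of $2$-cell complexes},
arXiv:2410.20416.
\bibitem[ZJ]{ZJ} Z. Zhu and T. Jin, {\em The relative James construction and its
application to homotopy groups}, arXiv:2402.07072.
\bibitem[ZP]{ZP} Z. Zhu and J. Pan, {\em $2$-local unstable homotopy groups of
indecomposable $\mathbf A_3^2$-complexes}, arXiv:2302.05591.
\end{thebibliography}

\end{document}
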